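\documentclass[conference]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\para}[1]{\paragraph*{#1}}
\newcommand{\PR}{\mathscr{R}}
\newcommand{\PS}{\mathscr{S}}
\newcommand{\St}{\mathsf{S}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Lo}{\mathsf{L}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Mat}{\mathsf{Z}}
\newcommand{\Dist}{\mathsf{Dist}}
\newcommand{\Trap}{\mathsf{Trap}}
\newcommand{\Defl}{\mathsf{Defl}}
\newcommand{\DEF}{\textnormal{\textsf{DEFLATE}}}
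\newcommand{\OLD}{\textnormal{\textsf{DEFLATE}}_{\mathrm{GKW}}}

\begin{document}

\title{A Corrected Stopping Criterion, with a Short Proof, for Value
Iteration on Concurrent Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\pagestyle{plain}

\begin{abstract}
Bounded value iteration (BVI) encloses the value of a concurrent
stochastic reachability or safety game between two sequences and stops
when they are $\varepsilon$-close. The main theorem of Grobelna,
K\v{r}et\'insk\'y and Weininger (LICS 2025) states that BVI, with their
procedure for deflating end components, is monotonic, sound and
terminating. We show that the termination claim is false as stated: it
fails on a game with one non-absorbing state.

We replace the deflating procedure, keep the rest of the algorithm, and
prove all conclusions of the theorem for all games. The new procedure
solves polynomially many matrix games per call. The proof takes about a
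page, needs neither dominance between strategies nor continuity of
deflation, and shows in addition that the upper bounds converge
geometrically.
\end{abstract}

\section{Introduction}

\para{Concurrent stochastic games (CSGs)}
In a CSG, two players move a token through a finite set of states. In
each step they pick actions at the same time, and the pair of actions
selects a distribution for the next state. Player $\PR$ wants the token
to visit a target, and Player $\PS$ wants to prevent this. Markov
decision processes (MDPs) and turn-based stochastic games (TSGs) are
special cases.

\para{Approximating the value}
Value iteration (VI) approaches the optimal probability of a visit, the
\emph{value}, from below, but does not report its error. Bounded value
iteration (BVI) therefore computes upper bounds as well. These can stay
too high in \emph{end components} (ECs), where states justify each
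other's estimates in a cycle. The usual remedy is to \emph{deflate} the
estimates to what can be gained by leaving.

\para{Problem and our contribution}
Grobelna, K\v{r}et\'insk\'y and Weininger~\cite{GKW} designed such a
procedure for CSGs, which we call $\OLD$. Their main theorem
(``Soundness and completeness'', \cite[Sec.~V-D]{GKW}) asserts that on
every CSG, BVI with $\OLD$
\begin{enumerate}
\item[(a)] computes monotonic sequences of lower and upper bounds on the
value, and
\item[(b)] terminates for each precision $\varepsilon>0$.
\end{enumerate}
Our aim is a simple proof of this theorem. For the procedure exactly as
published no proof can exist, because (b) is false. We therefore prove
the theorem with this one subroutine replaced.

\para{Technical challenge}
$\OLD$ acts only where a strategy that can be held inside an EC is
\emph{exactly} optimal. This may happen at the limit of the iteration
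and at none of its steps. A repair has to make progress also when
optimal strategies do leave, but with probability tending to zero.

\para{Summary of our contribution}
We refute (b) for $\OLD$ (Thm.~\ref{thm:counter}). We give a new
procedure (Alg.~\ref{alg:deflate}) and prove (a) and (b) for it, with no
restriction on the game and with a geometric rate for the upper bounds
(Thm.~\ref{thm:main}). Our soundness argument also yields a short proof
of (a) for the unmodified $\OLD$ (see the appendix). Beyond the minimax
theorem, the only result we import is the classical convergence of VI
from below. No lemma of~\cite{GKW} is used.

\subsection{Related Work}

\para{Available approaches}
Values of CSGs can be compared with a threshold in polynomial space,
through the existential theory of the reals~\cite{EY}. VI may need
doubly exponentially many iterations~\cite{HIM}. Convergent BVI is known
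for MDPs~\cite{BCC,HM} and TSGs~\cite{EKKW,PTHH,PTH}, and has recently
been extended to turn-based parity games~\cite{PH}.

\para{Previous attempts at a stopping criterion}
The criterion of~\cite{CAH09} was shown incorrect by its
authors~\cite{CAH13}. Their report~\cite{CAH12} gives a convergent
variant of strategy iteration, based on probabilities with bounded
denominators. Our counter-example is similar in spirit to theirs:
endless local improvements keep a non-local step from being triggered.
The criterion of~\cite{EKR} is refuted in~\cite{GKW}. We know of no
earlier correction or simpler proof of the theorem of~\cite{GKW}.

\para{Ideas taken from earlier work}
Deflating to the best exit comes from~\cite{EKKW}. Evaluating exits by
matrix sub-games, and continuing after the best exit has been removed,
comes from~\cite{GKW}. Treating exits in order of value also resembles
the widest-path methods of~\cite{PTHH,PTH}. Successively discarding
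actions of Player $\PS$ is reminiscent of the limit-sure analysis
in~\cite{AHK}. Our convergence proof is a quantitative form of the
familiar argument about states of largest error~\cite{EKKW,GKW}, called
maximality inheritance in~\cite{PTH}, and its rate has the shape of the
one for MDPs in~\cite{HM}. What we add is the rule for discarding
actions and its analysis against one fixed strategy of Player $\PS$.

\section{Preliminaries}

\subsection{Concurrent Stochastic Games}

\para{Games and values}
A CSG has a finite set of states $\St$ and a target set
$\T\subseteq\St$. At a state $s$, the players have finite non-empty
action sets $\Gamma_\PR(s)$ and $\Gamma_\PS(s)$, and a pair of actions
$(a,b)$ gives a successor distribution $\delta(s,a,b)\in\Dist(\St)$.
The value is
\[
\V(s):=\sup_{\rho}\inf_{\sigma}\mathbb{P}^{\rho,\sigma}_s(\Diamond\T),
\]
where $\rho$ and $\sigma$ range over the randomized strategies of $\PR$
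and $\PS$. The safety value is $1-\V$~\cite{Everett}, so bounds for one
objective are bounds for the other.

Let $\W:=\{s\mid\V(s)=0\}$. As in~\cite{GKW}, this set is precomputed by
graph analysis, and the states of $\T\cup\W$ are made absorbing, which
preserves $\V$. We write $\N:=\St\setminus(\T\cup\W)$ and assume
$\N\neq\emptyset$, since otherwise there is nothing to compute.

\para{Local strategies}
A \emph{local strategy} at $s$ is a distribution over a player's actions
at $s$. We regard actions as Dirac distributions and extend $\delta$
bilinearly to local strategies $\rho,\sigma$. The triple
$(s,\rho,\sigma)$ \emph{stays in} $X\subseteq\St$ if
$\delta(s,\rho,\sigma)$ is supported in $X$. Otherwise it \emph{leaves}
$X$.

\para{End components}
A non-empty set $X\subseteq\St$ is an \emph{EC} if one can choose local
strategies $\rho_s,\sigma_s$ for all $s\in X$ such that each
$(s,\rho_s,\sigma_s)$ stays in $X$ and the transitions of positive
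probability make $X$ strongly connected. Inclusion-maximal ECs are
called \emph{MECs}. Since states outside $\N$ are absorbing, each EC
within $\N$ lies in a MEC within $\N$.

\subsection{Value Iteration}

A \emph{valuation} is a map $w\colon\St\to[0,1]$. Valuations are
compared pointwise. Put
\[
\B(w)(s,\rho,\sigma):=\sum_{t\in\St}\delta(s,\rho,\sigma)(t)\,w(t).
\]
The matrix game $\Mat_w(s)$ has entries $\B(w)(s,a,b)$, with $\PR$
choosing the row and maximizing. The \emph{Bellman update} $\B(w)(s)$ is
its value. By the minimax theorem, both players have optimal local
strategies, and
\[
\B(w)(s)=\min_\sigma\max_a\B(w)(s,a,\sigma).
\]
The operator $\B$ is monotone and continuous. Let $\Lo^0$ be $1$ on $\T$
and $0$ elsewhere, and let $\Lo^{k+1}:=\B(\Lo^k)$.

\begin{theorem}[VI from below {\cite[Thm.~1]{AM}}]\label{thm:below}
The sequence $(\Lo^k)$ is non-decreasing and converges to $\V$. In
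particular, $\B(\V)=\V$.
\end{theorem}

\para{Bounded value iteration}
Let $\U^0$ be $0$ on $\W$ and $1$ elsewhere. Alg.~\ref{alg:bvi} is the
main loop of~\cite{GKW}, with the subroutine $\DEF$ left open. We write
$\U^k$ for the upper bound after $k$ iterations, and define it for all
$k$ by ignoring the stopping test.

\begin{algorithm}[t]
\caption{Bounded value iteration, as in~\cite{GKW}.}\label{alg:bvi}
\begin{algorithmic}[1]
\State $\Lo\gets\Lo^0$; \ $\U\gets\U^0$
\Repeat
  \State $\Lo\gets\B(\Lo)$; \ $\U\gets\B(\U)$
  \For{each MEC $C\subseteq\N$}
    \State $\U\gets\DEF(\U,C)$
  \EndFor
\Until{$\U-\Lo\le\varepsilon$}
\end{algorithmic}
\end{algorithm}

\section{The Core of the Problem: Bloating Only in the Limit}

We need the following notions from~\cite[Sec.~IV]{GKW}. Given $\U$ and a
set $X$, a local strategy $\rho$ at $s\in X$ is \emph{hazardous} if
(i)~$(s,\rho,\sigma)$ stays in $X$ for some $\sigma$, (ii)~$\rho$ is
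optimal in $\Mat_\U(s)$, and (iii)~a further dominance condition holds,
on which our proofs do not depend. An EC is \emph{bloated} if each of
its states has a hazardous strategy. $\OLD$ changes $\U$ only on bloated
ECs.

\begin{theorem}[Non-termination with $\OLD$]\label{thm:counter}
There is a CSG with three states on which Alg.~\ref{alg:bvi} with $\OLD$
runs forever for every $\varepsilon\le\frac13$.
\end{theorem}

\begin{proof}
The states are $s$, an absorbing target and an absorbing sink. At $s$,
Player $\PR$ has actions $a_0,a_1$ and Player $\PS$ has $b_0,b_1$. The
pair $(a_0,b_0)$ returns to $s$. The pairs $(a_0,b_1)$, $(a_1,b_0)$,
$(a_1,b_1)$ move to the target with probability $\frac23$, $\frac13$,
$1$, respectively, and otherwise to the sink. With $x=\U(s)$,
\[
\Mat_\U(s)=
\begin{array}{c|cc}
 & b_0 & b_1\\ \hline
a_0 & x & 2/3\\
a_1 & 1/3 & 1
\end{array}
\]
Playing $a_1$ reaches the target with probability at least $\frac13$,
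and always playing $b_0$ concedes at most $\frac13$. So
$\V(s)=\frac13$.

Let $x>\frac23$. The local strategies with $\rho(a_0)=\frac{2}{3x}$ and
$\sigma(b_0)=\frac1{3x}$ each make the opponent indifferent. Hence the
matrix game has value
\[
f(x)=1-\frac{2}{9x}>\frac23 .
\]
Action $a_1$ always leaves $\{s\}$, so only the pure strategy $a_0$
satisfies (i). It guarantees just $\frac23<f(x)$ and thus violates (ii).
Therefore $\{s\}$ is not bloated, and $\OLD$ changes nothing.

By induction, $\U^k(s)=f^k(1)>\frac23$ for all $k$. Since
$\Lo^k(s)\le\frac13$, the gap always exceeds $\frac13$.
\end{proof}

\begin{remark}[The gap in the published proof]
The estimates $1,\frac79,\frac57,\dots$ tend to $\frac23$. At
$x=\frac23$, action $a_0$ does become hazardous, and $\OLD$ would lower
the estimate to $\frac13$. So deflation is discontinuous, and the limit
is not a fixpoint of the iteration. The continuity argument in
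\cite[App.~C-D]{GKW} uses the hazardous and trapping strategies of the
limit also for the valuations that approach it. The example shows that
this step is invalid.
\end{remark}

\section{Resolving End Components}

\para{Outline}
We first define the new procedure. We then show that it preserves an
invariant that implies soundness (Lem.~\ref{lem:sound}), and that each
iteration improves the error bound at one more state
(Lem.~\ref{lem:progress}). The theorem follows by counting states.

\subsection{Defining the Best Exit}

The procedure maintains a set of states $X$ and, for each $s\in X$, a
non-empty set $K(s)\subseteq\Gamma_\PS(s)$ of \emph{kept} actions.

\begin{definition}[Exit game]
The \emph{exit game} at $s\in X$ is the submatrix of $\Mat_\U(s)$ with
columns $K(s)$ and with those rows $a$ for which $(s,a,b)$ leaves $X$
for some $b\in K(s)$. Its value is taken to be $0$ if it has no rows.
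\end{definition}

Each round of Alg.~\ref{alg:deflate} lowers $\U$ on $X$ to the largest
value of an exit game. In that game it takes the action to which an
optimal strategy of Player $\PR$ gives the most weight. Player $\PS$
then keeps only the actions that hold this action inside $X$. All ties
are broken arbitrarily.

\begin{algorithm}[t]
\caption{The new deflating procedure.}\label{alg:deflate}
\begin{algorithmic}[1]
\Function{\DEF}{valuation $\U$, MEC $C$}
\State $X\gets C$; \ $K(s)\gets\Gamma_\PS(s)$ for all $s\in C$
\While{$X\neq\emptyset$}
  \State solve the exit games at all states of $X$
  \State $s\gets$ a state whose exit game has the largest value $u$
  \State $\rho\gets$ an optimal strategy of $\PR$ in that game
         \label{l:rho}
  \State $a\gets$ an action maximizing $\rho(a)$ \label{l:heavy}
  \State $\U(t)\gets\min(\U(t),u)$ for all $t\in X$ \label{l:cap}
  \State $K(s)\gets\{b\in K(s)\mid(s,a,b)\text{ stays in }X\}$
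         \label{l:delete}
  \If{$K(s)=\emptyset$} $X\gets X\setminus\{s\}$ \EndIf
\EndWhile
\State \Return $\U$
\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{example}[The counter-example revisited]
In the game of Thm.~\ref{thm:counter}, the first Bellman update gives
$\U(s)=\frac79$. In round one the exit game is the whole matrix, with
$u=\frac57$ and $\rho(a_0)=\frac67$. So $a=a_0$, and $b_1$ is deleted.
In round two only the entry $(a_1,b_0)$ remains, and $\U(s)$ drops to
$\frac13=\Lo^1(s)$. BVI stops after one iteration.
\end{example}

\subsection{Soundness}

\begin{definition}[Inductive valuation]
A valuation $\U$ is \emph{inductive} if it equals $1$ on $\T$ and
$\B(\U)\le\U$.
\end{definition}

Clearly $\U^0$ is inductive. If $\U$ is inductive, then so is $\B(\U)$,
by monotonicity. Moreover $\Lo^0\le\U$, so $\Lo^k\le\U$ for all $k$, and
Thm.~\ref{thm:below} gives $\V\le\U$.

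\begin{lemma}[Capping]\label{lem:cap}
Let $\U$ be inductive, $X\subseteq\N$ and $u\ge0$. Suppose that each
$s\in X$ has a local strategy $\sigma_s$ such that, for every action
$a\in\Gamma_\PR(s)$,
\[
(s,a,\sigma_s)\text{ stays in }X
\quad\text{or}\quad \B(\U)(s,a,\sigma_s)\le u .
\]
Then the valuation $\U'$ that equals $\min(\U,u)$ on $X$ and $\U$
elsewhere is inductive.
\end{lemma}

\begin{proof}
From $\U'\le\U$ we get $\B(\U')\le\B(\U)\le\U$. For $s\in X$, either
alternative gives $\B(\U')(s,a,\sigma_s)\le u$: the first because
$\U'\le u$ on $X$, the second because $\U'\le\U$. So also
$\B(\U')\le u$ on $X$.
\end{proof}

\begin{lemma}[Soundness of \DEF]\label{lem:sound}
On an inductive valuation and a MEC $C\subseteq\N$,
Alg.~\ref{alg:deflate} is well defined and ends after at most
$\sum_{s\in C}|\Gamma_\PS(s)|$ rounds. The valuation never increases and
remains inductive.
\end{lemma}

\begin{proof}
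Consider a round that starts with $\U$ inductive. For $t\in X$, let
$\sigma_t$ be optimal for $\PS$ in the exit game at $t$, or any kept
action if that game has no rows. Against $\sigma_t$, each row of the
exit game yields at most $u$, and each other action stays in $X$. By
Lem.~\ref{lem:cap}, capping $\U$ at $u$ on $X$, as Line~\ref{l:cap}
does, gives an inductive valuation.

In particular $u\ge\V(s)>0$ for the selected state $s$. So its exit game
has a row, and Lines \ref{l:rho}--\ref{l:heavy} are well defined. As $a$
is such a row, Line~\ref{l:delete} deletes at least one action.
\end{proof}

Thus every valuation $\U$ arising in Alg.~\ref{alg:bvi} is inductive,
and no step increases it.

\subsection{Convergent Bounded Value Iteration}

For each $s\in\N$, fix a local strategy $\sigma^*_s$ that is optimal for
$\PS$ in $\Mat_\V(s)$. Since $\B(\V)=\V$,
\begin{equation}\label{eq:opt}
\B(\V)(s,a,\sigma^*_s)\le\V(s)\qquad\text{for all }a\in\Gamma_\PR(s).
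\end{equation}
Let $p$ be the least positive probability $\delta(s,a,\sigma^*_s)(t)$
with $s\in\N$, and put
\[
m:=\max_{s\in\N}|\Gamma_\PR(s)|,\qquad q:=p/m\in(0,1].
\]
These objects serve only the analysis. The algorithm does not know them.

\begin{lemma}[Progress]\label{lem:progress}
Let $\emptyset\ne Y\subseteq\N$ and $\Delta,\eta\ge0$. Suppose that
$\U^k\le\V+\Delta$ everywhere and $\U^k\le\V+\Delta-\eta$ outside $Y$.
Then some $s\in Y$ satisfies $\U^{k+1}(s)\le\V(s)+\Delta-q\eta$.
\end{lemma}

\begin{proof}
Let $v:=\min_{s\in Y}\V(s)$ and $Y':=\{s\in Y\mid\V(s)=v\}$. Call an
action $a$ at $s\in Y'$ \emph{internal} if $(s,a,\sigma^*_s)$ stays in
$Y$. Its successors then have values at least $v$, whose average is at
most $v$ by \eqref{eq:opt}. So they all lie in $Y'$. Draw an edge from
$s$ to each of them, and let $E$ be a bottom strongly connected
component of the resulting graph on $Y'$.

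An action that leaves $E$ against $\sigma^*_s$ is not internal, so it
leaves $Y$ with probability at least $p$. Together with \eqref{eq:opt}
and the hypotheses, this gives, for every valuation $\U\le\U^k$, every
$s\in E$ and every $a\in\Gamma_\PR(s)$,
\begin{equation}\label{eq:key}
\B(\U)(s,a,\sigma^*_s)\le
\begin{cases}
v+\Delta-p\eta & \text{if $(s,a,\sigma^*_s)$ leaves $E$,}\\
v+\Delta & \text{otherwise.}
\end{cases}
\end{equation}

\emph{Case 1: $E$ contains no edge.}
Then $E=\{s\}$, and every action leaves $E$ against $\sigma^*_s$. By
\eqref{eq:key},
$\U^{k+1}(s)\le\B(\U^k)(s)\le v+\Delta-p\eta$, which suffices as
$q\le p$.

\emph{Case 2: $E$ contains an edge.}
Then every state of $E$ has an internal action. Playing the internal
actions uniformly against $\sigma^*$ shows that $E$ is an EC, so $E$
lies in a MEC $C\subseteq\N$. The call of $\DEF$ on $C$ in iteration
$k+1$ eventually deletes all actions of $\PS$ in $C$. Consider the
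\emph{first} round that deletes, at some $s\in E$, an action in the
support of $\sigma^*_s$. Let $X$ and $\U\le\U^k$ be as at the start of
this round, and let $u,\rho,a$ be as chosen in it.

Since it is the first such round, $E\subseteq X$, and $\sigma^*_s$ is
still a strategy of the exit game at $s$. Since the deletion happens,
$(s,a,\sigma^*_s)$ leaves $X$, and hence leaves $E$. Optimality of
$\rho$, then \eqref{eq:key}, then $\rho(a)\ge1/m$ give
\[
u\le\B(\U)(s,\rho,\sigma^*_s)
 \le v+\Delta-\rho(a)\,p\eta
 \le v+\Delta-q\eta .
\]
Line~\ref{l:cap} ensures $\U^{k+1}(s)\le u$.
\end{proof}

\begin{theorem}[Soundness and completeness]\label{thm:main}
On every CSG, Alg.~\ref{alg:bvi} with Alg.~\ref{alg:deflate} as $\DEF$
satisfies
\[
\Lo^k\le\Lo^{k+1}\le\V\le\U^{k+1}\le\U^k\qquad\text{for all }k,
\]
and it terminates for every $\varepsilon>0$. Moreover, with $n:=|\N|$,
\[
\U^{jn}-\V\le(1-q^n)^j\qquad\text{for all }j\ge1.
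\]
\end{theorem}

\begin{proof}
The chain of inequalities follows from Thm.~\ref{thm:below} and
Lem.~\ref{lem:sound}. Fix $k$, put $\Delta:=\max_s(\U^k(s)-\V(s))$, and
define
\[
Y_i:=\{s\in\St\mid\U^{k+i}(s)>\V(s)+(1-q^i)\Delta\}.
\]
We have $Y_0\subseteq\N$. Also $Y_{i+1}\subseteq Y_i$, since the upper
bounds do not increase and $q\le1$. If $Y_i\ne\emptyset$, then
Lem.~\ref{lem:progress}, applied to $\U^{k+i}$ with $Y=Y_i$ and
$\eta=q^i\Delta$, shows that the inclusion is strict. Hence
$Y_n=\emptyset$, that is,
\[
\U^{k+n}-\V\le(1-q^n)\Delta .
\]
This gives the stated rate, so $\U^k\to\V$. As also $\Lo^k\to\V$, the
stopping test eventually succeeds.
\end{proof}

\begin{remark}[Cost and rate]
A call on $C$ solves at most $|C|\sum_{s\in C}|\Gamma_\PS(s)|$ matrix
games, each by one linear program. The constant $q$ depends on the game
and may be tiny. The rate concerns only the upper bounds, so the worst
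case of~\cite{HIM} for the lower bounds is unaffected.
\end{remark}

\begin{remark}[Keeping the original procedure]
Lem.~\ref{lem:progress} allows the valuation to be lowered between the
calls of $\DEF$, provided it stays inductive. By Thm.~\ref{thm:old},
$\OLD$ is such a step. So Thm.~\ref{thm:main} also holds for the entire
algorithm of~\cite{GKW} once a call of Alg.~\ref{alg:deflate} is added
to its loop over the MECs.
\end{remark}

\section{Conclusion and Future Work}

The bounds computed in~\cite{GKW} are correct, but they need not meet.
Deflating without any test for bloatedness, and discarding actions
against the most likely action of Player $\PR$, restores termination.
Soundness then rests on one invariant, and convergence on the first
round in which a fixed optimal strategy of Player $\PS$ loses an action.
We have not implemented the procedure, and its practical performance
remains to be measured.

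\begin{thebibliography}{99}
\bibitem{GKW} M.~Grobelna, J.~K\v{r}et\'insk\'y, M.~Weininger.
Stopping criteria for value iteration on concurrent stochastic
reachability and safety games. \emph{LICS} 2025, pp.~568--580.
Section numbers refer to arXiv:2505.21087.

\bibitem{EY} K.~Etessami, M.~Yannakakis. Recursive concurrent stochastic
games. \emph{Log. Methods Comput. Sci.} 4(4), 2008.

\bibitem{HIM} K.~A. Hansen, R.~Ibsen-Jensen, P.~B. Miltersen. The
complexity of solving reachability games using value and strategy
iteration. \emph{Theory Comput. Syst.} 55(2), 2014.

\bibitem{BCC} T.~Br\'azdil et al. Verification of Markov decision
processes using learning algorithms. \emph{ATVA} 2014.

\bibitem{HM} S.~Haddad, B.~Monmege. Interval iteration algorithm for
MDPs and IMDPs. \emph{Theor. Comput. Sci.} 735, 2018.

\bibitem{EKKW} J.~Eisentraut, E.~Kelmendi, J.~K\v{r}et\'insk\'y,
M.~Weininger. Value iteration for simple stochastic games: Stopping
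criterion and learning algorithm. \emph{Inf. Comput.} 285:104886, 2022.

\bibitem{PTHH} K.~Phalakarn, T.~Takisaka, T.~Haas, I.~Hasuo. Widest
paths and global propagation in bounded value iteration for stochastic
games. \emph{CAV} 2020. arXiv:2007.07421.

\bibitem{PTH} K.~Phalakarn, Y.~C. Tsai, I.~Hasuo. Widest path games and
maximality inheritance in bounded value iteration for stochastic games.
\emph{ATVA} 2025. arXiv:2508.06088.

\bibitem{PH} K.~Phalakarn, I.~Hasuo. Value iteration for stochastic
parity games. arXiv:2607.18355, 2026.

\bibitem{CAH09} K.~Chatterjee, L.~de~Alfaro, T.~A. Henzinger.
Termination criteria for solving concurrent safety and reachability
games. \emph{SODA} 2009.

\bibitem{CAH13} K.~Chatterjee, L.~de~Alfaro, T.~A. Henzinger. Strategy
improvement for concurrent reachability and turn-based stochastic safety
games. \emph{J. Comput. Syst. Sci.} 79(5), 2013.

\bibitem{CAH12} K.~Chatterjee, L.~de~Alfaro, T.~A. Henzinger. Strategy
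improvement for concurrent reachability and safety games.
arXiv:1201.2834, 2012.

\bibitem{EKR} J.~Eisentraut, J.~K\v{r}et\'insk\'y, A.~Rotar. Stopping
criteria for value and strategy iteration on concurrent stochastic
reachability games. arXiv:1909.08348, 2019.

\bibitem{AHK} L.~de~Alfaro, T.~A. Henzinger, O.~Kupferman. Concurrent
reachability games. \emph{Theor. Comput. Sci.} 386(3), 2007.

\bibitem{Everett} H.~Everett. Recursive games. \emph{Contributions to
the Theory of Games III}, Ann. of Math. Studies 39, 1957.

\bibitem{AM} L.~de~Alfaro, R.~Majumdar. Quantitative solution of
omega-regular games. \emph{J. Comput. Syst. Sci.} 68(2), 2004.
\end{thebibliography}

\appendix[Soundness of the Original Procedure]

This appendix proves claim (a) for the unmodified algorithm.
Thm.~\ref{thm:main} does not depend on it.

We restate the definitions of~\cite[Sec.~V-B]{GKW}. Fix $\U$, a set
$X\subseteq\N$ and $s\in X$. Let $H$ be the union of the supports of the
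hazardous strategies at $s$. The set $\Trap$ consists of the optimal
strategies $\sigma$ in $\Mat_\U(s)$ such that $(s,a,\sigma)$ stays in
$X$ for all $a\in H$. The set $\Defl$ consists of the strategies
$\rho\in\Dist(\Gamma_\PR(s)\setminus H)$ that leave $X$ against some
member of $\Trap$. The \emph{exit value} of $s$ is $\B(\U)(s)$ if $H$ or
$\Trap$ is empty. Otherwise it is
\[
\sup_{\rho\in\Defl}\ \inf_{\sigma\in\Trap}\B(\U)(s,\rho,\sigma),
\qquad\text{with }\sup\emptyset:=0 .
\]
Each update made by $\OLD$ replaces $\U$ by $\min(\U,u)$ on some
$X\subseteq\N$, where $u$ is the largest exit value in $X$.

\begin{theorem}[Soundness of $\OLD$]\label{thm:old}
$\OLD$ never increases a valuation and preserves inductiveness. Hence
claim (a) holds for Alg.~\ref{alg:bvi} with $\OLD$.
\end{theorem}

\begin{proof}
It suffices to supply, for each $s\in X$, the strategy $\sigma_s$
required by Lem.~\ref{lem:cap}.

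If $H$ or $\Trap$ is empty, take an optimal strategy in $\Mat_\U(s)$.
Every action then yields at most $\B(\U)(s)\le u$.

If both are non-empty and $\Defl=\emptyset$, take any
$\sigma_s\in\Trap$. Actions in $H$ stay in $X$ by definition. So do all
others, since a leaving one would belong to $\Defl$.

In the remaining case, $\Defl$ is dense in
$\Dist(\Gamma_\PR(s)\setminus H)$, because mixing in a member of $\Defl$
with any positive weight gives a member of $\Defl$. The set $\Trap$ is a
non-empty polytope. By continuity and the minimax theorem for bilinear
functions on polytopes, the exit value equals
\[
\min_{\sigma\in\Trap}\ \max_{a\notin H}\B(\U)(s,a,\sigma).
\]
Let $\sigma_s$ attain this minimum. Actions in $H$ stay in $X$, and all
others yield at most $u$.
\end{proof}

\end{document}
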